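# Weak limits of discretization errors of stochastic integrals: a dichotomy and Bessel potential spaces

Claude

*Autonomous unpublished manuscript*

We give a necessary and sufficient condition for the weak convergence, up to maturity, of the rescaled error in Riemann discretizations of stochastic integrals driven by multidimensional diffusions, and we compute the limits of all absolute moments. For $1<p<\infty$ and the (geometric) Brownian motion, the limit exists and is $L_p$-integrable exactly when the pay-off belongs to a Gaussian Bessel potential space. A corresponding statement holds for uniformly elliptic diffusions.

## 1. Introduction

A hedging portfolio can be rebalanced only finitely often. Let $X$ be a driftless diffusion modelling a price, let $g(X_1)$ be a pay-off, and let $G(t,x)=\mathbb E(g(X_1)\mid X_t=x)$. Trading only at the knots of a net $\tau=(t_i)_{i=0}^n$ produces the error

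$$C_t(\tau):=\int_0^t\nabla G(u,X_u)\cdot dX_u-\sum_{i=0}^{n-1}\nabla G(t_i,X_{t_i})\cdot(X_{t_{i+1}\wedge t}-X_{t_i\wedge t}).$$

For irregular $g$ the integrand is singular at time one. This suggests the nets

$$\tau^{n,\beta}:=\big(1-(1-i/n)^{1/\beta}\big)_{i=0}^n,\qquad \beta\in(0,1].$$

Sufficient conditions for weak or stable convergence of such errors go back to Rootzén [19]; see [5, 12, 16] for later work. Geiss and Toivola [9, Theorem 3.1] found the connection with fractional smoothness. For the one-dimensional (geometric) Brownian motion they proved that $\sqrt nC(\tau^{n,\beta})$ converges weakly in $C[0,1]$ *to a square-integrable martingale* if and only if the pay-off, as a function of the Brownian motion, lies in the Besov space $B^\beta_{2,2}(\gamma)$. Convergence itself needs less, as the binary option studied by Gobet and Temam [11] indicates.

For $2\le p<\infty$, the $L_p$-integrability of the limit [9, Corollary 4.3] and the $L_p$-boundedness of the rescaled errors [10, Theorem 1.2] were reduced to the $L_p$-integrability of a weighted square function of $D^2G$. The corresponding class of pay-offs was identified for $p=2$ and for $\beta=1$. For $p>2$ and $\beta<1$ it was placed between $B^\beta_{p,2}$ and $B^\beta_{p,\infty}$ [10, Proposition 4.2]. The BMO end-point is treated in [8], and the $L_2$-theory for more general diffusions is surveyed in [7].

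Two questions remain. When exactly does a weak limit exist? And which pay-offs have a limit in $L_p$? We proceed as follows:

- Theorem 3.1 answers the first question for smooth non-degenerate diffusions in any dimension. Where the limiting conditional variance is finite, the rescaled error process converges stably. Where it is infinite, the rescaled terminal error tends to infinity in modulus. Hence tightness of a single subsequence of terminal errors forces convergence of the whole sequence in $C[0,1]$. A criterion of a related kind for the Euler scheme is due to Jacod and Protter [13].
- Theorem 3.2 gives the limit of $\sqrt n\|C_1(\tau^{n,\beta})\|_{L_p}$ for every $p\in(0,\infty)$.
- Theorem 4.1 answers the second question for all $p\in(1,\infty)$. For the (geometric) Brownian motion the class is the Bessel potential space $\mathbb D_{\beta,p}(\gamma_d)$, and the norm equivalence does not depend on the dimension. The equivalence in [9, Theorem 3.1] is the case $d=1$, $p=2$. The theorem also covers uniformly elliptic diffusions, an extension proposed in [9].
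- Sections 5 and 6 contain the proofs. Two auxiliary lemmas are in the Appendix.

For $p\le1$, and for convergence without moments, our criteria are expressed by $D^2G$ and not by a classical function space. For uniformly elliptic diffusions, Theorem 4.1 assumes that the pay-off is Lipschitz outside a compact set.

## 2. Notation

Let $B=(B_t)_{t\in[0,1]}$ be a standard $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$, and let $\mathcal F=\mathcal F_1$. We write $|\cdot|$ for the Euclidean and Hilbert–Schmidt norms, $\|\cdot\|_p$ for $L_p$-norms, $R_t^*:=\sup_{s\le t}|R_s|$, and $a\sim_cb$ for $a/c\le b\le ca$.

Let $E\subseteq\mathbb R^d$ be open, and let $\sigma:E\to\mathbb R^{d\times d}$ be $C^\infty$ with invertible values. We assume that solutions of $dX_t=\sigma(X_t)\,dB_t$ stay in $E$ for every starting point, and we fix a deterministic $X_0$. The generator is $\mathcal L=\frac12\operatorname{tr}(\sigma\sigma^\top D^2)$ and the semigroup is $(P_s)$. By local ellipticity, $P_s$ has a transition density $\pi_s(x,y)$ for $s>0$.

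A Borel function $g$ is *admissible* if $P_s|g|<\infty$ for $s\le1$, and $G(t,x):=P_{1-t}g(x)$ is a $C^\infty$-solution of $\partial_tG+\mathcal LG=0$ on $[0,1)\times E$. For such $g$ and $t<1$ we put

$$\zeta_t=\zeta_t^g:=(\sigma^\top\nabla G)(t,X_t),\qquad H_t=H_t^g:=(\sigma^\top D^2G\,\sigma)(t,X_t).$$

Then $g(X_1)=\mathbb Eg(X_1)+\int_0^1\zeta_t\cdot dB_t$, and

$$Y^n:=\sqrt n\,C(\tau^{n,\beta})$$

is a continuous local martingale on $[0,1]$. As in [9] we define

$$\nu_\beta(t):=\frac{(1-t)^{1-\beta}}\beta,\qquad A_\beta(t):=\frac12\int_0^t\nu_\beta(u)|H_u|^2du,\qquad Z_\beta(t):=W_{A_\beta(t)},$$

where $W$ is a one-dimensional Brownian motion independent of $\mathcal F$. The process $Z_\beta$ is continuous on $[0,1)$, and it extends continuously to $[0,1]$ on

$$\Omega_\beta:=\{A_\beta(1)<\infty\}.$$

We say that $Y^n\to Z$ *stably* in $C[0,T]$ if $\mathbb E[\Theta\Phi(Y^n)]\to\mathbb E[\Theta\Phi(Z)]$ for all bounded $\mathcal F$-measurable $\Theta$ and all bounded continuous $\Phi$.

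For statements about moments we need the matrices

$$\Lambda_0:=(\mathcal L\sigma^\top)(\sigma^\top)^{-1},\qquad \Lambda_l:=\Big(\sum_k\sigma_{kl}\partial_k\sigma^\top\Big)(\sigma^\top)^{-1},\quad l=1,\dots,d,$$

and the condition

$$\ell:=1+2\sum_{l=0}^d|\Lambda_l|\quad\text{is bounded on }E.\tag{1}$$

It holds in the following two families of models.

**Gaussian models.** Here $X=B$, or $X=S$ with $S^k_t=e^{B^k_t-t/2}$. We define $f$ by $f(B_1)=g(X_1)$. Let $\gamma_d$ be the standard Gaussian measure. By Hölder's inequality and differentiation of the heat kernel, $g$ is admissible whenever $f\in L_r(\gamma_d)$ for some $r>1$.

**Elliptic models.** Here $E=\mathbb R^d$, and $\sigma$, $\sigma^{-1}$ and all derivatives of $\sigma$ are bounded. We use three classical facts.

- (E1) The density $\pi_s(x,y)$ is smooth and positive, and it and its $x$-derivatives have Gaussian upper bounds [4]. In particular, Lipschitz functions and functions in $L_r(\mathbb R^d)$ are admissible.
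- (E2) For $r\in(1,\infty)$ and $s\in(0,1]$,
$$\sqrt s\,|\nabla P_sg|\le c(P_s|g|^r)^{1/r},\qquad |\nabla P_sg|\le c(P_s|\nabla g|^r)^{1/r}.$$
This is Hölder's inequality applied to the derivative formulas in [3]. For $X=B$ the constant depends only on $r$.
- (E3) For $q\in(1,\infty)$ and large $\lambda$, both $\lambda-\mathcal L$ and its formal adjoint are isomorphisms from $W^{2,q}(\mathbb R^d)$ onto $L_q(\mathbb R^d)$ [15].

Let $N=-\Delta+x\cdot\nabla$. This operator multiplies the $k$th Hermite chaos by $k$. The semigroup $e^{-sN}$ is contractive on $L_p(\gamma_d)$, and hence so are the injective operators

$$(I+N)^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-s}e^{-sN}ds,\qquad\alpha>0.$$

**Definition 2.1** (see [22]). *For $1<p<\infty$ and $\beta>0$ let $\mathbb D_{\beta,p}(\gamma_d):=(I+N)^{-\beta/2}L_p(\gamma_d)$, with norm $\|f\|_{\beta,p}:=\|(I+N)^{\beta/2}f\|_p$. The Euclidean counterpart is $H^{s,p}(\mathbb R^d):=(I-\Delta)^{-s/2}L_p(\mathbb R^d)$, $s\in\mathbb R$.*

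Polynomials are dense in $\mathbb D_{\beta,p}(\gamma_d)$, and $\mathbb D_{\beta,2}(\gamma_1)$ is the space $B^\beta_{2,2}(\gamma)$ of [9].

Finally, for $u\in[t_i,t_{i+1})$ with $t_i,t_{i+1}$ consecutive knots of $\tau^{n,\beta}$, let $\underline u:=t_i$ and $w_n(u):=n(t_{i+1}-u)$. The function $\psi(s)=1-(1-s)^{1/\beta}$ is concave and satisfies $\psi'=\nu_\beta\circ\psi$. Therefore

$$w_n\le\nu_\beta\le1/\beta,\qquad n(t_{i+1}-t_i)=\nu_\beta(u_i)\ \text{ for some }u_i\in[t_i,t_{i+1}].\tag{2}$$

## 3. The basic result

**Theorem 3.1.** *Let $\beta\in(0,1]$ and let $g$ be admissible.*

(a) *If $\Phi:C[0,1]\to\mathbb R$ is bounded and continuous, and $\Theta$ is bounded, $\mathcal F$-measurable and zero outside $\Omega_\beta$, then $\mathbb E[\Theta\Phi(Y^n)]\to\mathbb E[\Theta\Phi(Z_\beta)]$.*

(b) *For every $\lambda>0$ one has $\mathbb P(\Omega_\beta^c\cap\{|Y_1^n|\le\lambda\})\to0$.*

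*Consequently, the following are equivalent:*

(i) *$A_\beta(1)<\infty$ a.s.*

(ii) *Some subsequence of $(\sqrt nC_1(\tau^{n,\beta}))_n$ is tight in $\mathbb R$.*

(iii) *$\sqrt nC(\tau^{n,\beta})$ converges weakly in $C[0,1]$.*

*In this case the convergence is stable and the limit is $Z_\beta$.*

Assertions (a) and (b) persist under any measure $\mathbb Q\ll\mathbb P$, such as the historical measure of a market model. Under (1), the weak limit also determines the strong error.

**Theorem 3.2.** *Assume (1). For every admissible $g$, $\beta\in(0,1]$ and $p\in(0,\infty)$,*

$$\lim_n n^{p/2}\,\mathbb E|C_1(\tau^{n,\beta})|^p=\mathbb E|W_1|^p\;\mathbb EA_\beta(1)^{p/2}\quad\text{in }[0,\infty].$$

## 4. $L_p$-integrability of the weak limit

**Theorem 4.1.** *Let $\beta\in(0,1]$ and $p\in(1,\infty)$. Assume one of the following, for some $r>1$:*

(G) *The model is Gaussian and $f\in L_r(\gamma_d)$.*

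(E) *The model is elliptic and $g=g_0+g_1$, where $g_0\in L_r(\mathbb R^d)$ has compact support and $g_1$ is Lipschitz.*

*Then the following are equivalent:*

(i) *$f\in\mathbb D_{\beta,p}(\gamma_d)$ in case* (G), *and $g_0\in H^{\beta,p}(\mathbb R^d)$ in case* (E).

(ii) *$\sqrt nC(\tau^{n,\beta})$ converges weakly in $C[0,1]$ to a continuous $L_p$-integrable martingale.*

(iii) *A subsequence of $\sqrt nC_1(\tau^{n,\beta})$ converges weakly to a law with finite $p$th moment.*

(iv) *$\liminf_n\sqrt n\|C_1(\tau^{n,\beta})\|_p<\infty$.*

(v) *$\mathbb EA_\beta(1)^{p/2}<\infty$.*

*Moreover, in case* (G),

$$\|f\|_{\beta,p}\sim_c\|f\|_p+\lim_n\sqrt n\,\|C_1(\tau^{n,\beta})\|_p,\tag{3}$$

*where $c$ depends only on $p$ and $\beta$.*

**Remark 4.2.** For $p\ne2$ and $\beta<1$, no Besov space $B^\beta_{p,q}(\gamma_d)=(L_p(\gamma_d),\mathbb D_{1,p}(\gamma_d))_{\beta,q}$ can replace the space in (i). Multiplication by smooth cut-off functions shows that Gaussian and Euclidean Besov spaces have the same compactly supported elements. The Euclidean ones differ from $H^{\beta,p}$ already locally; cf. the examples in [20, Chapter V, Section 6]. Now apply case (E) to $X=B$.

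**Example 4.3.** Let $d=1$, $g=\chi_{[a,\infty)}$ with $a\in E$, and $p\in(1,\infty)$. In every Gaussian or elliptic model, there is an $L_p$-integrable weak limit if and only if $\beta p<1$. Indeed, an indicator of a half-line is locally in $H^{\beta,p}$ exactly for $\beta<1/p$ (see [21]). This settles the elliptic models, including $X=B$, and case (G) transfers the answer to $X=S$. In particular, the supremum $1/\beta$ found in [9, Example 4.7] is not attained.

**Example 4.4.** Let $d=1$, $X=B$, $\beta\in(0,1)$ and $g(x)=\sum_{j\ge0}2^{-j\beta}\cos(2^jx)$. Then $g$ is bounded and $\beta$-Hölder continuous, but no subsequence of $\sqrt nC_1(\tau^{n,\beta})$ is tight.

**Proof.** We have $H_t=-\sum_j2^{j(2-\beta)}e^{-4^j(1-t)/2}\cos(2^jB_t)$. Hence $|H_t|^2\le c(1-t)^{\beta-2}$ and $A_\beta(t)\le c|\log(1-t)|$. For $t\ge1/2$ the density of $B_t$ is bounded below on $[0,2\pi]$, so Parseval's identity gives $\mathbb E|H_t|^2\ge c'(1-t)^{\beta-2}$. Thus the uniformly bounded variables $A_\beta(t)/|\log(1-t)|$ do not tend to zero in mean as $t\uparrow1$. It follows that $\mathbb P(\Omega_\beta)<1$, and Theorem 3.1 applies. $\square$

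## 5. Proofs of Theorems 3.1 and 3.2

### 5.1. A weighted energy identity

That the error is governed by $\int w_n|H|^2du$ is known in Gaussian models from [6] for $p=2$ and from [10] for $p\ge2$. We derive the estimates we need from Itô's formula and an absorption argument of the kind used for a priori bounds on backward SDEs.

Let $y$ be an $\mathcal F_s$-measurable vector, and put $U_t=\sigma(X_t)^\top(\nabla G(t,X_t)-y)$ for $t\in[s,1)$. Differentiating the backward equation gives

$$(\partial_t+\mathcal L)\partial_kG=-\tfrac12\operatorname{tr}\big(\partial_k(\sigma\sigma^\top)D^2G\big).$$

We also have $\sum_k\sigma_{kl}\partial_k(\sigma\sigma^\top)=\sigma(\Lambda_l+\Lambda_l^\top)\sigma^\top$ and $d\sigma^\top(X)=(\sum_{l\ge1}\Lambda_l\,dB^l+\Lambda_0\,dt)\sigma^\top(X)$. The product rule therefore yields $dU=K\,dB+b\,dt$, where

$$Ke_l=He_l+\Lambda_lU,\qquad b=\Lambda_0U+\sum_{l=1}^d\big(\Lambda_lHe_l-\operatorname{tr}(\Lambda_lH)e_l\big).$$

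In particular,

$$|K-H|\le\ell(X)|U|,\qquad |b|\le\ell(X)(|H|+|U|).\tag{4}$$

We use two choices of a weight $w$ and a process $U$ on an interval $[a,1)$, with a parameter $\eta\le1$:

- (I) $a$ is a knot of $\tau^{n,\beta}$, $w=w_n$, $\eta=1/(\beta n)$, and $U_t=\sigma(X_t)^\top(\nabla G(t,X_t)-\nabla G(\underline t,X_{\underline t}))$. Here $dY^n=\sqrt n\,U\cdot dB$.
- (II) $a=0$, $w(t)=(1-t)^{1-\beta}e^{-t/\eta}$ with $\beta\in[0,1]$, and $U=\zeta$.

In both cases $0\le w\le-\eta w'$, where in (I) the derivative $w'=-n$ is taken between the knots. The process $w|U|^2$ is continuous, because in (I) its value and its left limit vanish at each knot. Put

$$R_t:=w(t)|U_t|^2+\int_a^t|w'||U|^2du,\qquad V_t:=R_a+\int_a^tw|H|^2du.$$

Itô's formula gives

$$R=V+M+J,\tag{5}$$

where

$$M_t:=2\int_a^twU^\top K\,dB,\qquad J_t:=\int_a^tw\big(|K|^2-|H|^2+2U\cdot b\big)du.$$

Suppose that $\ell(X)\le\kappa$ on $[a,t)$, with $\kappa\geq 1$, and set $\varepsilon:=5\kappa^2\sqrt\eta$. Since $\int_a^tw|U|^2du\le\eta R_t$, we obtain from (4) that

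$$\begin{aligned}|J_t|&\le4\kappa\sqrt{\eta R_tV_t}+3\kappa^2\eta R_t\le\varepsilon(R_t^*+V_t),\\ \langle M\rangle_t&\le4R_t^*\int_a^tw|K|^2du\le8R_t^*(V_t+\varepsilon R_t^*).\end{aligned}\tag{6}$$

Call a continuous increasing $\Psi:[0,\infty)\to[0,\infty)$ *of power type* if, for some $r>0$,

$$\Psi(\lambda x)\le\max(\lambda^r,\lambda^{2r})\Psi(x)\qquad\text{for all }\lambda,x\ge0.\tag{7}$$

Lemma A.1 shows that (5) and (6) imply $\mathbb E\Psi(R^*)\sim_c\mathbb E\Psi(V)$ when $\varepsilon$ is small. We apply this to each of the two choices.

**Lemma 5.1.** *Let $\Psi$ be of power type and $\kappa\ge1$. There are $c$ and $n_0$ such that*

$$\mathbb E\Psi\Big(\sup_{t\in[a,1]}|Y^n_{t\wedge\rho}-Y^n_{a\wedge\rho}|^2\Big)\le c\,\mathbb E\Psi\big(A_\beta(\rho)-A_\beta(a\wedge\rho)\big)$$

*for all $n\ge n_0$, all knots $a<1$ of $\tau^{n,\beta}$, and all stopping times $\rho\le1$ with $\ell(X_t)\le\kappa$ for $t<\rho$.*

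**Proof.** Use (I), stopped at $\rho\vee a$. For large $n$, Lemma A.1 applies. We have $\langle Y^n\rangle_t-\langle Y^n\rangle_a\le R_t$. By (2) and $R_a=0$ we also have $V_t\le2(A_\beta(t)-A_\beta(a))$. The Burkholder–Davis–Gundy (BDG) inequality for moderate functions [18, Theorem IV.4.10] completes the proof. $\square$

For $\beta\in[0,1]$ consider the square function of [10],

$$\mathcal Q_\beta g:=\Big(\int_0^1(1-t)^{1-\beta}|H_t|^2dt\Big)^{1/2}.$$

For $\beta>0$ it equals $\sqrt{2\beta A_\beta(1)}$.

**Lemma 5.2.** *Assume (1), and let $p\in(1,\infty)$ and $\beta\in[0,1]$. With $c$ depending only on $p$ and $\sup\ell$,*

$$|\zeta_0|+\|\mathcal Q_\beta g\|_p\sim_c\Big\|\sup_{t<1}(1-t)^{\frac{1-\beta}2}|\zeta_t|\Big\|_p+\Big\|\Big(\int_0^1\frac{1-\beta}{(1-t)^{\beta}}|\zeta_t|^2dt\Big)^{1/2}\Big\|_p.$$

**Proof.** Use (II), with $\eta$ so small that Lemma A.1 applies to $\Psi(x)=x^{p/2}$. The left side is comparable to $\|V_1^{1/2}\|_p$. Since $|w'|=(1-\beta)(1-t)^{-\beta}e^{-t/\eta}+w/\eta$, the right side is comparable to $\|(R_1^*)^{1/2}\|_p$. $\square$

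### 5.2. Convergence before maturity

We use the following special case of [14, Theorem IX.7.3], which goes back to [19]. Let $M^n$ be continuous $(\mathcal F_t)$-local martingales starting at zero, and let $A$ be continuous and adapted. If $\langle M^n\rangle_t\to A_t$ and $\langle M^n,B\rangle_t\to0$ in probability for each $t\le T$, then $M^n\to(W_{A_t})_{t\le T}$ stably in $C[0,T]$.

**Proposition 5.3.** *For $T<1$ one has $Y^n\to Z_\beta$ stably in $C[0,T]$.*

**Proof.** Use (I) with $a=0$. Let $\rho$ be the minimum of $T$ and the exit time of $X$ from a compact subset of $E$. We can make $\mathbb P(\rho=T)$ arbitrarily close to one. On $[0,\rho]$ the processes $U,H,K,b$ are bounded uniformly in $n$. Since $U$ vanishes at the knots, $\mathbb E[|U_t|^2\chi_{\{t\le\rho\}}]\le c/n$.

By (2) and (4), it follows that $w_n(t)|U_t|^2$, $M_t$ and $J_t$ tend to zero in probability for $t\le T$. Next, $\int_{t_i}^{t_{i+1}}w_n\,du=\frac12\nu_\beta(u_i)(t_{i+1}-t_i)$ and $H$ is continuous, so $V_t\to A_\beta(t)$. Now (5) gives

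$$\langle Y^n\rangle_t=n\int_0^t|U|^2du\to A_\beta(t)\quad\text{in probability.}$$

Integration by parts between the knots gives

$$\langle Y^n,B\rangle_t=\sqrt n\int_0^tU\,du=\frac1{\sqrt n}\Big(\int_0^tw_n(K\,dB+b\,du)-w_n(t)U_t\Big),$$

which tends to zero in probability. $\square$

### 5.3. Proof of Theorem 3.1

(a) We may assume that $|\Theta|\le1$, $|\Phi|\le1$, and that $\Phi$ is $1$-Lipschitz. Let

$$\rho_k:=\inf\{t<1:A_\beta(t)+\ell(X_t)\ge k\}\wedge1.$$

Then $A_\beta(\rho_k)\le k$. Since $\ell(X)$ is continuous on $[0,1]$, the events $\{\rho_k=1\}$ increase to $\Omega_\beta$. For $T<1$, Lemma 5.1 with $\Psi(x)=x$ and $a=\underline T$ gives

$$\limsup_n\mathbb E\big|\Theta\big(\Phi(Y^n)-\Phi(Y^n_{\cdot\wedge T})\big)\big|\le2\mathbb P(\Omega_\beta\cap\{\rho_k<1\})+c\big(\mathbb E[A_\beta(\rho_k)-A_\beta(T\wedge\rho_k)]\big)^{1/2}.$$

The right side vanishes if first $T\uparrow1$ and then $k\to\infty$. By Proposition 5.3, $\mathbb E[\Theta\Phi(Y^n_{\cdot\wedge T})]\to\mathbb E[\Theta\Phi(Z_\beta(\cdot\wedge T))]$. The last expression tends to $\mathbb E[\Theta\Phi(Z_\beta)]$ as $T\uparrow1$. This proves (a).

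(b) We must exclude that the error made close to maturity cancels the error accumulated earlier. Fix $\xi\ne0$ and $0<s<T<1$. Put $\delta:=(T-s)/2$, and let $a_n:=\underline T$, so that $a_n\ge s+\delta$ for large $n$. The increment

$$Y_1^n-Y_{a_n}^n=\sqrt n\Big(g(X_1)-G(a_n,X_{a_n})-\sum_{a_n\le t_i<1}\nabla G(t_i,X_{t_i})\cdot(X_{t_{i+1}}-X_{t_i})\Big)$$

is a function of $(X_t)_{t\ge s+\delta}$. By the Markov property there are Borel functions $u_n$ with $|u_n|\le1$ and

$$\varphi_n:=\mathbb E\big(e^{i\xi(Y^n_1-Y^n_{a_n})}\,\big|\,\mathcal F_s\big)=(P_\delta u_n)(X_s).$$

The operator $u\mapsto(P_\delta u)(X_s)$ from $L_\infty(E,dy)$ to $L_1(\mathbb P)$ has the kernel $\pi_\delta(X_s,y)\in L_1(\mathbb P\otimes dy)$. Approximating this kernel by finite sums of products shows that the operator is compact. Hence $(\varphi_n)$ is relatively compact in $L_1(\mathbb P)$.

By Proposition 5.3, the bounded sequence $e^{i\xi Y^n_s}-e^{-\xi^2A_\beta(s)/2}$ tends to zero in the weak-star topology of $L_\infty(\mathbb P)$. It therefore does so uniformly on compact subsets of $L_1(\mathbb P)$. For $\mathcal F_s$-measurable $\Theta$ with $0\le\Theta\le1$ we get

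$$\limsup_n\big|\mathbb E[\Theta e^{i\xi Y_s^n}\varphi_n]\big|\le\mathbb E\big[\Theta e^{-\xi^2A_\beta(s)/2}\big].$$

On the other hand,

$$\big|\mathbb E[\Theta e^{i\xi Y_1^n}]-\mathbb E[\Theta e^{i\xi Y_s^n}\varphi_n]\big|\le\mathbb E\min\Big(2,|\xi|\sup_{t\in[s,T]}|Y^n_t-Y^n_s|\Big).$$

By Proposition 5.3 this bound vanishes if $n\to\infty$ and then $T\downarrow s$. Choosing $\Theta=\Theta_s:=\mathbb P(\Omega_\beta^c\mid\mathcal F_s)$, we obtain

$$\limsup_n\big|\mathbb E[\chi_{\Omega_\beta^c}e^{i\xi Y_1^n}]\big|\le2\|\Theta_s-\chi_{\Omega_\beta^c}\|_1+\mathbb E\big[\chi_{\Omega_\beta^c}e^{-\xi^2A_\beta(s)/2}\big].$$

The right side tends to zero as $s\uparrow1$. Integration in $\xi$ against $\gamma_1$ now gives $\mathbb E[\chi_{\Omega_\beta^c}e^{-|Y_1^n|^2/2}]\to0$, which is (b).

Finally, (a) gives (i)$\Rightarrow$(iii), the implication (iii)$\Rightarrow$(ii) is clear, and (b) gives (ii)$\Rightarrow$(i). $\square$

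### 5.4. Proof of Theorem 3.2

If $\mathbb P(\Omega_\beta)<1$, both sides are infinite by Theorem 3.1(b). Otherwise $Y^n_1$ converges weakly to $\sqrt{A_\beta(1)}\,W_1$. By Fatou's lemma we may assume that $\Xi:=A_\beta(1)^{p/2}$ is integrable.

Choose $x_j\ge2^j$ with $\mathbb E[\Xi\min(\Xi/x_j,1)]\le2^{-j}$, and put $\phi(x):=x\sum_{j\ge1}\min(x/x_j,1)$. Then $\mathbb E\phi(\Xi)\le1$, $\phi(x)/x\to\infty$ as $x\to\infty$, and $\Psi(x):=\phi(x^{p/2})$ is of power type. Lemma 5.1 with $a=0$ and $\rho=1$ gives $\sup_{n\ge n_0}\mathbb E\phi(|Y_1^n|^p)<\infty$. Hence $(|Y_1^n|^p)_{n\ge n_0}$ is uniformly integrable. $\square$

## 6. Proof of Theorem 4.1

The equivalence of (ii)–(v) follows from Theorems 3.1 and 3.2. Here we use that $Z_\beta$ has centred independent increments given $\mathcal F$, so that it is an $L_p$-martingale under (v).

It remains to compare (i) with the condition $\mathcal Q_\beta g\in L_p$. We follow the pattern of Littlewood–Paley theory [20], in which a lower bound for a square function is deduced by duality from an upper bound. Throughout, $1/p+1/q=1$.

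### 6.1. Reductions

Since $\mathcal Q_0g\le\mathcal Q_\beta g$, condition (v) and Lemma 5.2 with $\beta=0$ give $(\int_0^1|\zeta_t|^2dt)^{1/2}\in L_p$. By BDG, $g(X_1)\in L_p$. Condition (i) implies this too, so we assume it from now on.

In case (G), let $F(t,x):=\mathbb Ef(x+B_{1-t})$. For both models $\zeta_t=\nabla F(t,B_t)$. For $X=B$ we have $H_t=D^2F(t,B_t)$, and for $X=S$ we have $H_t=D^2F(t,B_t)-\operatorname{diag}(\zeta_t)$. The two square functions thus differ by at most $(\int_0^1|\zeta_t|^2dt)^{1/2}$, whose $L_p$-norm is at most $c_p\|f\|_p$. So we may take $X=B$ and $g=f$. Then $\ell\equiv1$, and Lemma 5.2 does not depend on $d$.

In case (E), $\zeta^{g_1}$ is bounded by (E2). Lemma 5.2 gives $\mathcal Q_\beta g_1\le\mathcal Q_1g_1\in L_p$. So we may take $g=g_0$, and then $g\in L_p(\mathbb R^d)$ by (E1).

### 6.2. Proof of (i)$\Rightarrow$(v)

Apply (E2) with an exponent $r\in(1,p)$, followed by Doob's inequality in $L_{p/r}$. This gives

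$$\Big\|\sup_t\sqrt{1-t}\,|\zeta_t|\Big\|_p\le c\|g(X_1)\|_p,\qquad\Big\|\sup_t|\zeta_t|\Big\|_p\le c\|\nabla g(X_1)\|_p.$$

Lemma 5.2 and BDG then yield

$$\|\mathcal Q_0g\|_p\le c\|g(X_1)\|_p,\qquad\|\mathcal Q_1g\|_p\le c\|\nabla g(X_1)\|_p.\tag{8}$$

These bounds hold for all $g$ in $L_p(\mathbb R^d)$ and $H^{1,p}(\mathbb R^d)$, respectively. For $X=B$ they hold on $L_p(\gamma_d)$ and $\mathbb D_{1,p}(\gamma_d)$, with $c=c(p)$.

Write $\mathcal X^p_a:=L_p(\Omega;L_2([0,1],(1-t)^adt))$ for spaces of vector- or matrix-valued processes. After complexification, the complex interpolation method gives

$$[\mathcal X^p_{a_0},\mathcal X^p_{a_1}]_\theta=\mathcal X^p_{(1-\theta)a_0+\theta a_1},\qquad[H^{s_0,p},H^{s_1,p}]_\theta=H^{(1-\theta)s_0+\theta s_1,p},\tag{9}$$

the first identity being isometric [1, Theorems 5.1.2, 5.5.3 and 6.4.5].

In case (E), the density of $X_1$ is bounded. By (8), the linear map $g\mapsto H^g$ is bounded from $L_p(\mathbb R^d)$ to $\mathcal X_1^p$ and from $H^{1,p}$ to $\mathcal X_0^p$. Hence it is bounded from $H^{\beta,p}$ to $\mathcal X^p_{1-\beta}$, which proves (v).

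In case (G) we use Meyer's inequality [17, Theorem 1.5.1] and the boundedness of imaginary powers [2]:

$$\|\nabla f\|_p\le c_p\|f\|_{1,p},\qquad\|(I+N)^{iy}f\|_p\le c_pe^{\pi|y|}\|f\|_p\quad(y\in\mathbb R).$$

Neither constant depends on $d$. Together with (8), the first inequality settles $\beta=1$. For $\beta<1$ and a polynomial $f$, the analytic function $z\mapsto e^{(z-\beta)^2}(I+N)^{(\beta-z)/2}f$ shows that

$$\|f\|_{[L_p,\mathbb D_{1,p}]_\beta}\le c_p\|f\|_{\beta,p}.$$

By density this holds on $\mathbb D_{\beta,p}$. Interpolating (8) as before, we obtain

$$\|\mathcal Q_\beta f\|_p\le c_p\|f\|_{\beta,p}.\tag{10}$$

### 6.3. Proof of (v)$\Rightarrow$(i) in case (G)

Write $\langle f,h\rangle:=\int fh\,d\gamma_d$, and let $h=\sum_kh_k$ be the chaos decomposition of a polynomial. For $t<1$,

$$\mathbb E\operatorname{tr}(H_t^fH_t^h)=\sum_{k\ge2}k(k-1)t^{k-2}\langle f,h_k\rangle.\tag{11}$$

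To see this, first let $f$ be a polynomial. Then $H^f_t=\mathbb E(D^2f(B_1)\mid\mathcal F_t)$. The entries of $D^2f_k$ lie in the chaos of order $k-2$, where conditioning on $\mathcal F_t$ multiplies inner products by $t^{k-2}$. Different chaoses stay orthogonal, and $\int\operatorname{tr}(D^2f_kD^2h_k)\,d\gamma_d=k(k-1)\langle f_k,h_k\rangle$. This proves (11) for polynomials. It extends to $f\in L_p(\gamma_d)$ because, for fixed $t<1$, the map $f\mapsto H_t^f$ is $L_p$-continuous by Hölder's inequality for the differentiated heat kernel.

Put $\alpha:=\beta/2$ and $\mu_k:=\Gamma(k+1)/\Gamma(k+1-\alpha)$. For $k\ge2$,

$$k(k-1)\int_0^1t^{k-2}(1-t)^{1-\alpha}dt=\Gamma(2-\alpha)\mu_k.$$

Multiply (11) by $(1-t)^{1-\alpha}=(1-t)^{(1-\beta)/2}(1-t)^{1/2}$ and integrate. The Cauchy–Schwarz and Hölder inequalities, together with (8), give

$$\Gamma(2-\alpha)\Big|\sum_{k\ge2}\mu_k\langle f,h_k\rangle\Big|\le\|\mathcal Q_\beta f\|_p\|\mathcal Q_0h\|_q\le c\|\mathcal Q_\beta f\|_p\|h\|_q.$$

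Since $h_0$ is constant and $h_1$ is Gaussian, $\|h_0\|_q+\|h_1\|_q\le c_q\|h\|_q$. Hence

$$\Big|\sum_{k\ge0}\mu_k\langle f,h_k\rangle\Big|\le c\big(\|f\|_p+\|\mathcal Q_\beta f\|_p\big)\|h\|_q.$$

Now replace $h$ by $\sum_k(k+1)^\alpha\mu_k^{-1}h_k$. Lemma A.2 yields

$$|\langle f,(I+N)^\alpha h\rangle|\le c(p,\beta)\big(\|f\|_p+\|\mathcal Q_\beta f\|_p\big)\|h\|_q$$

for all polynomials $h$. So there is $u\in L_p(\gamma_d)$ with $\langle f,(I+N)^\alpha h\rangle=\langle u,h\rangle$ for all such $h$. Then $f-(I+N)^{-\alpha}u$ annihilates the polynomials and is therefore zero. Thus $f\in\mathbb D_{\beta,p}$ and

$$\|f\|_{\beta,p}=\|u\|_p\le c(p,\beta)\big(\|f\|_p+\|\mathcal Q_\beta f\|_p\big).$$

Together with (10) and Theorem 3.2, this also proves (3).

### 6.4. Proof of (v)$\Rightarrow$(i) in case (E)

If $\beta=1$, Lemma 5.2 gives $\sup_t\|\zeta_t\|_p<\infty$. By (E1), the functions $\nabla G(t,\cdot)$, $t\in[1/2,1)$, are bounded in $L_p$ on each ball, and $G(t,\cdot)\to g$ in $L_p(\mathbb R^d)$. As $g$ has compact support, $g\in H^{1,p}$.

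Now let $\beta<1$. We first prove that, for $h\in L_q(\mathbb R^d)$,

$$|\mathbb Eh(X_1)|+\|\zeta^h\|_{\mathcal X^q_a}\le c\|h\|_{H^{-a,q}},\qquad a\in[0,2].\tag{12}$$

For $a=0$ this follows from BDG and (E1). By (9) it remains to treat $a=2$. By (E3) and density we may take $h=(\lambda-\mathcal L)k$ with $k\in C_c^\infty$. The statement about the adjoint in (E3) gives $\|k\|_q\le c\|h\|_{H^{-2,q}}$.

Consider the martingale

$$m_t:=P_{1-t}h(X_t)=\lambda\,\mathbb E(k(X_1)\mid\mathcal F_t)-\tfrac12\operatorname{tr}H^k_t,$$

and put $\mathcal I:=(\int_0^1(1-u)m_u^2du)^{1/2}$. Doob's inequality and (8) give $\|\mathcal I\|_q\le c\|k\|_q$. The identity

$$\tfrac12(1-t)^2m_t=\mathbb E\Big(\int_t^1(1-u)m_u\,du\,\Big|\,\mathcal F_t\Big)$$

shows that $(1-t)|m_t|\le\sqrt2\,\mathbb E(\mathcal I\mid\mathcal F_t)$. Define

$$R_t:=(1-t)^2m_t^2+2\int_0^t(1-u)m_u^2du,\qquad V_t:=m_0^2+\int_0^t(1-u)^2|\zeta_u^h|^2du.$$

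By Itô's formula, $R-V$ is a local martingale starting at zero with bracket at most $4R^*V$. Lemma A.1 and Doob's inequality give

$$\|V_1^{1/2}\|_q\le c\|(R_1^*)^{1/2}\|_q\le c'\|\mathcal I\|_q.$$

This proves (12).

By (v) and Lemma 5.2, $\zeta^g\in\mathcal X^p_{-\beta}$. Let $\pi:=\pi_1(X_0,\cdot)$. For $h\in C_c^\infty$, (12) with $a=\beta$ yields

$$\Big|\int gh\pi\,dx\Big|=\Big|\mathbb Eg(X_1)\,\mathbb Eh(X_1)+\mathbb E\int_0^1\zeta^g_t\cdot\zeta^h_t\,dt\Big|\le c\big(|\mathbb Eg(X_1)|+\|\zeta^g\|_{\mathcal X^p_{-\beta}}\big)\|h\|_{H^{-\beta,q}}.$$

Therefore $g\pi\in(H^{-\beta,q})'=H^{\beta,p}$. Since $\pi$ is smooth and positive and $g$ has compact support, $g\in H^{\beta,p}$. $\square$

## Appendix

**Lemma A.1.** *Let $\Psi$ be of power type. There are $\varepsilon,c>0$, depending only on $\Psi$, with the following property. Let $R,V\ge0$ be continuous adapted processes on $[a,1)$, with $V$ non-decreasing and $R_a=V_a$ deterministic. Let $M$ be a continuous local martingale with $M_a=0$. If, for all $t$,*

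$$|R_t-V_t-M_t|\le\varepsilon(R^*_t+V_t)\quad\text{and}\quad\langle M\rangle_t\le8R_t^*(V_t+\varepsilon R_t^*),$$

*then $\mathbb E\Psi(R_1^*)\sim_c\mathbb E\Psi(V_1)$, where the values at one are monotone limits.*

**Proof.** By stopping and monotone convergence we may assume that $R$ and $V$ are bounded. Let $\delta\in(0,1)$ and $\varepsilon=\delta^2/8$. The first hypothesis gives

$$R_1^*\le3V_1+2M_1^*,\qquad V_1\le3R_1^*+2M_1^*.$$

The second gives

$$\langle M\rangle_1^{1/2}\le\sqrt{8R_1^*V_1}+\delta R_1^*\le\min\big(2\delta R_1^*+2V_1/\delta,\ \delta V_1+3R_1^*/\delta\big).$$

By (7), $\Psi(x+y)\le4^r(\Psi(x)+\Psi(y))$. Let $(x,y)$ be $(\mathbb E\Psi(R_1^*),\mathbb E\Psi(V_1))$, in either order. The BDG inequality for $\Psi$ and (7) yield

$$x\le C\delta^rx+C\delta^{-2r}y,$$

with $C$ independent of $\delta$. Choose $\delta$ such that $C\delta^r\le1/2$. $\square$

**Lemma A.2.** *Let $\alpha\in(0,1)$ and $\theta_k:=(k+1)^\alpha\,\Gamma(k+1-\alpha)/\Gamma(k+1)$. For all $q\in[1,\infty)$ and all polynomials $h=\sum_kh_k$,*

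$$\Big\|\sum_k\theta_kh_k\Big\|_{L_q(\gamma_d)}\le c_\alpha\|h\|_{L_q(\gamma_d)}.$$

**Proof.** Put $\omega(s):=e^{\alpha s}(1-e^{-s})^{\alpha-1}-s^{\alpha-1}$. Near zero, $\omega(s)$ is $s^\alpha$ times an analytic function. At infinity, $\omega$ and $\omega'$ are $O(e^{\alpha s})$. Hence $\omega(0+)=0$ and $\int_0^\infty e^{-s}|\omega'(s)|\,ds<\infty$.

With $\lambda=k+1$, Euler's beta integral and integration by parts give

$$\frac{\Gamma(\lambda-\alpha)}{\Gamma(\lambda)}=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-\lambda s}\big(s^{\alpha-1}+\omega(s)\big)ds=\lambda^{-\alpha}+\frac1{\lambda\Gamma(\alpha)}\int_0^\infty e^{-\lambda s}\omega'(s)\,ds.$$

Consequently,

$$\sum_k\theta_kh_k=h+\frac1{\Gamma(\alpha)}(I+N)^{\alpha-1}\int_0^\infty e^{-s}\omega'(s)\,e^{-sN}h\,ds.$$

Both $(I+N)^{\alpha-1}$ and $e^{-sN}$ are contractions on $L_q(\gamma_d)$, and the claim follows. $\square$
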